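\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Adm}{\overline{Adm}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\langle\!\langle\, #1 \,\rangle\!\rangle}
\begin{document}
\title{Hurwitz-Hodge Integrals with a Fully Ramified Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavalieri computed the integrals $\lambda_g\lambda_j\psi^{g-j-1}$ on spaces of admissible covers of a line with two fully ramified points and otherwise simple ramification. We evaluate $\lambda_g$ times an arbitrary monomial in $\lambda$ and $\psi$ classes, in every genus and degree, assuming only that one point is fully ramified. The generating function is given by an explicit triangular system of Abel integrals, with one equation for each partition of the degree.

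For Cavalieri's integrand and one arbitrary profile, the answer is a single Dirichlet integral over a permutohedron. We also obtain an elementary formula for $\lambda_g\psi^k$ on covers with any number of $3$-cycles.
\end{abstract}

\section*{Introduction}

\subsection{Informal Overview}
Let $\mathcal{A}_g$ be the space of genus $g$, degree $d$ admissible covers of a rational curve with two fully ramified points and $2g$ simple branch points. Let $\psi$ be the cotangent class at one of the first two. The main theorem of \cite{C1} is the identity
\begin{equation}\label{cav}
\sum_{g\ge i}\frac{u^{2g}}{(2g)!}\int_{\mathcal{A}_g}\lambda_g\lambda_{g-i}\psi^{i-1}=\frac{d^{i-1}}{i!}\mathcal{D}_1^i,
\qquad \mathcal{D}_1=\log\frac{d\sin(u/2)}{\sin(du/2)} .
\end{equation}
Here only one Hodge class accompanies $\lambda_g$, only one point carries $\psi$ classes, a second point is fully ramified, and all remaining branch points are simple. We remove these four restrictions.

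\begin{description}
\item[Paraphrase of Theorem \ref{one}:] \emph{If the point carrying $\psi$ has an arbitrary profile $\mu$, the generating function is an integral over a polytope of dimension $\ell(\mu)-1$. Formula \eqref{cav} is the case in which the polytope is a point.}
\item[Paraphrase of Theorem \ref{two}:] \emph{Allow any Hodge classes, and any profiles and $\psi$ classes at any number of points. The generating function is a moment of an explicit function $\phi_{(d)}$, taken up to a zero $v_{(d)}$ of that function. With two fully ramified points, the exponential law \eqref{cav} holds with $v_{(d)}$ in place of $d\mathcal{D}_1$.}
\end{description}

We keep two hypotheses: the factor $\lambda_g$, and one fully ramified point. Together they make the problem triangular, and we have no comparable formula without them. If $\lambda_g$ is omitted, the exponential law is false: for $d=2$, the series $1+2\sum_{g\geq1}\frac{u^{2g}}{(2g)!}\int_{\mathcal{A}_g}\frac{1}{z-\psi}$ equals $\cosh(u/z)$.

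\subsection{History, Connections and Applications}
The series $\mathcal{D}_1$ comes from work of Looijenga, Faber-Pandharipande and Bryan-Pandharipande. A proof by Hurwitz theory is in \cite{BCT}. We take it as known.

Integrals with two Hodge classes belong to the Gromov-Witten theory of $\mathrm{Sym}^d(\mathbb{C}^2)$. By \cite{BP,BG,OP1} they are determined recursively by the quantum differential equation of the Hilbert scheme; see also \cite{C2}, and \cite{PT} for base curves of higher genus. Theorem \ref{one} solves this equation when one torus weight is zero. Okounkov and Pandharipande \cite{OP2} observed that the equation is then triangular. They also expressed the general connection matrix through Macdonald polynomials and Gamma functions. Our matrix $L$ below is a degenerate relative of theirs.

Closed formulas with one Hodge class are known for abelian covers \cite{JPT,Af}. For general monodromy and general Hodge classes, the known method is a Grothendieck-Riemann-Roch recursion that computes one integral at a time \cite{Ts,Zh}. The most recent version is due to Len, Molcho and Nabijou \cite{LMN}, who raise the problem of finding general formulas. The integrals against $\lambda_g$ are the ones that define the tautological projection of a locus of Jacobians \cite{CMOP}. In Theorem \ref{two}, the number of operations depends on $d$ alone.

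We borrow the following ideas. Section \ref{rec} is Givental's formalism \cite{Gi,Ts}, in the version without a pairing developed in \cite{ABLR}. Recovering a genus zero theory from its Stokes data goes back to Dubrovin \cite{Du}; see also \cite{Co}. What is new here is the explicit solution.

\subsection{The Theorems}
Fix $d\ge2$. The letters $\mu,\nu,\eta$ denote partitions of $d$, and $\tau=(2,1^{d-2})$. We write $\nu\prec\mu$ if $\mu\ne\nu$ is obtained by merging parts of $\nu$. The space of admissible covers with profiles $\mu^1,\dots,\mu^n$ is $\Adm(\mu^1,\dots,\mu^n)$. If one profile is $(d)$, the covers are connected and $g$ denotes their genus.

For $\mu=(\mu_1,\dots,\mu_n)$ put
$$
\mathcal{D}_\mu(u,z)=\sum_{g\ge0}\frac{u^b}{b!}\int_{\Adm(\tau^b,\mu,(d))}\frac{\lambda_g(1-\lambda_1+\dots+(-1)^g\lambda_g)}{z-\psi_{b+1}},\qquad b=2g+n-1,
$$
where a term with $b=0$ means $1/d$. Write $[k]=\sinh(ku/2)/\sinh(u/2)$ and $\mu_S=\sum_{i\in S}\mu_i$, and define
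$$
P_\mu(u)=\Big\{y\in\mathbb{R}^n:\ \sum_i y_i=1,\quad \sum_{i\in S}y_i\ge\frac{e^{u\mu_S}-1}{e^{ud}-1}\ \text{ for all }S\Big\}.
$$

\begin{theorem}\label{one}
For small $u>0$,
$$
\boxed{\mathcal{D}_\mu(u,z)=\frac{z^{1-n}}{d\,|\Aut\mu|}\int_{P_\mu(u)}\prod_{i=1}^n\Big(\frac{[d]\,y_i}{\mu_i}\Big)^{\mu_i/z}\,\frac{\dd y_1\cdots\dd y_{n-1}}{y_1\cdots y_n}.}
$$
\end{theorem}

For $n=1$ this reads $\frac1d([d]/d)^{d/z}$, which is \eqref{cav} after $(u,z)\mapsto(\sqrt{-1}\,u,-z)$.

Now let $C=\exp\sum_{m\ge1}s_m\ch_{2m-1}(\E)$. Every polynomial in the $\lambda$ classes is a combination of coefficients of $C$. Define
$$
\mathcal{V}_k=\sum_{n\ge2}\frac1{n!}\sum_{\mu^i,k_i}t_{\mu^1,k_1}\cdots t_{\mu^n,k_n}\int_{\Adm(\mu^1,\dots,\mu^n,(d))}\lambda_g\,C\,\psi_1^{k_1}\cdots\psi_n^{k_n}\psi_{n+1}^k .
$$
We take $u=t_{\tau,0}$ to be a positive real number, and all the other variables $s_m,t_{\mu,k}$ to be formal. Nothing is lost, since each coefficient is a monomial in $u$. A bar indicates that the formal variables are set to zero.

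\medskip\noindent\textbf{Notation:}
\begin{enumerate}
\item $q_\mu(x)=\sum_k t_{\mu,k}x^k/k!-\delta_{\mu,1^d}\,x$.
\item Expand power sums in complete symmetric functions, $\prod_i(p_{\mu_i}/\mu_i)=\sum_\nu a_{\mu\nu}\prod_jh_{\nu_j}$. With $B_{2m}$ the Bernoulli numbers, set
\begin{gather*}
\rho(z)=\exp\sum_{m\geq1} s_m\frac{B_{2m}}{(2m)!}z^{2m-1},\qquad
G_\mu(z)=\prod_i\sqrt{\frac{\mu_iz}{2\pi}}\;\rho\Big(\frac z{\mu_i}\Big),\\
L_{\mu\nu}(z)=a_{\mu\nu}\,G_\mu(z)/G_\nu(z).
\end{gather*}
Thus $L_{\mu\mu}=1$, and $L_{\mu\nu}=0$ unless $\nu\preceq\mu$.
\item $\I^\alpha$ is the Abel integral, that is, convolution with the distribution $x_+^{\alpha-1}/\Gamma(\alpha)$. The operator $L_{\mu\nu}(\I)$ is obtained by replacing $z^\alpha$ with $\I^\alpha$.
\item $\chi_v$ is the indicator function of $x>v$. When $v$ is a formal series, $\chi_v$ and evaluation at $v$ are defined by Taylor expansion around $\bar v$.
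\end{enumerate}
Given unknowns $v_\mu$ with $\bar v_{1^d}=0$ and $\bar v_\nu<\bar v_\mu$ for $\nu\prec\mu$, define
\begin{equation}\label{phi}
\phi_\mu=q_\mu-\sum_{\nu\prec\mu}L_{\mu\nu}(\I)\big(\chi_{v_\nu}\phi_\nu\big).
\end{equation}
So $\phi_\mu$ is a finite sum of iterated Abel integrals of the $q_\nu$, indexed by the chains descending from $\mu$. To the right of the points $v_\nu$, $\nu\prec\mu$, its coefficients are analytic in $x$ and in these $v_\nu$. This follows by induction from $\I^{\alpha-1}=\partial_x\I^\alpha$ and
$$
\I^\alpha(\chi_v\phi)(x)=\frac{(x-v)^\alpha}{\Gamma(\alpha)}\int_0^1(1-y)^{\alpha-1}\phi\big(v+(x-v)y\big)\,\dd y\qquad(\alpha>0,\ x>v).
$$

\begin{theorem}\label{two}
The equations $\phi_\mu(v_\mu)=0$, for $\mu\vdash d$, have a unique solution with $\bar v_\mu=\frac{u^2}{24}\sum_i(\mu_i^3-\mu_i)$. For this solution,
$$
\boxed{\mathcal{V}_k=\frac1d\int_0^{v_{(d)}}\frac{x^k}{k!}\,\phi_{(d)}(x)\,\dd x .}
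$$
In particular, the integrals with $\psi^j$ and $\psi^k$ at two fully ramified points are generated by
\begin{equation}\label{twopoint}
\frac{\partial\mathcal{V}_k}{\partial t_{(d),j}}=\frac{v_{(d)}^{\,j+k+1}}{d\,j!\,k!\,(j+k+1)} .
\end{equation}
\end{theorem}

In the integral, $q_{(d)}$ is integrated in the usual sense. The other terms of \eqref{phi} are distributions supported in $[0,\infty)$, and they are paired with $(1-\chi_{v_{(d)}})x^k/k!$.

We give two cases in which the equations have elementary solutions.

\begin{corollary}\label{cyc}
Let $d\ge3$, $\sigma=(3,1^{d-3})$, $c=2\cos(\frac\pi3-\frac w{\sqrt3})$ and $\cos2\omega=1/c$. Then
$$
1+d\sum_{a\ge1,\,m\ge0}\frac{u^{2a}w^m}{(2a)!\,m!}\int\lambda_{a+m}\psi^{a-1}
=\exp\left[\frac{u^2}{4(c-1)}\Big(\frac{\tan (d\,\omega)}{\tan\omega}-d\Big)\right],
$$
where the integral is over $\Adm(\tau^{2a},\sigma^m,(d),(d))$ and $\psi$ is at the last point.
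\end{corollary}

\begin{corollary}\label{trig}
Let $d=3$, let $g\geq 2$ be even, and put $A_1=2^{1-g}-2$, $A_2=3^{1-g}-2^{1-g}-1$. With $\left(\frac j3\right)$ the Legendre symbol,
$$
\int_{\mathcal{A}_g}\lambda_g\ch_{g-1}(\E)=-B_g\Big[\frac43A_1+(4g-2)\sum_{j=1}^{g-1}\Big(\frac j3\Big)\binom{2g-2}{g-1+j}\frac{A_1+(-1)^jA_2}{j}\Big].
$$
\end{corollary}

\subsection{Plan of the Paper}
\begin{itemize}
\item Sections \ref{adm} and \ref{rec} collect the geometry and the recursions that it implies.
\item Section \ref{sone} proves Theorem \ref{one}. A limit of that theorem produces the matrix $\bar L$.
\item Section \ref{stwo} proves Theorem \ref{two}, and Section \ref{scor} the corollaries.
\end{itemize}

\section{Admissible Covers}\label{adm}

\subsection{Basic Definitions and Notation}
We use the smooth stacks of \cite{ACV} and allow disconnected covers. The degree of $\Adm(\mu^1,\dots,\mu^n)\to\overline M_{0,n}$ is the Hurwitz number, with covers weighted by the inverse of their number of automorphisms. Put $\mathfrak z(\mu)=|\Aut\mu|\prod\mu_i$. Let
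$$
\Adm(\mu^1,\dots,\mu^n\,|\,\nu)\subset\Adm(\mu^1,\dots,\mu^n,\nu)
$$
be the open and closed substack on which each connected component of the cover has exactly one point over the last marking. It is empty unless $\mu^i\preceq\nu$ for all $i$. For $\nu=(d)$ it is the whole space.

\subsection{Tautological Classes}
The $\psi$ and $\kappa$ classes are pulled back from $\overline M_{0,n}$. The Hodge bundle $\E$ is that of the cover, and $e(\E)$ is its top Chern class. We use the standard facts \cite{Mu} that $\lambda_g^2=0$ for connected curves of genus $g>0$, that $\E$ splits along separating nodes, and that it acquires a trivial factor along nonseparating ones.

Let $r=2m-1$ and $\beta(\mu)=\frac{B_{2m}}{(2m)!}\sum_j\mu_j^{-r}$. Mumford's formula on the cover reads (see \cite{Ts}, \cite[Theorem D]{LMN})
\begin{equation}\label{grr}
\ch_r(\E)=\beta(1^d)\kappa_r-\sum_i\beta(\mu^i)\psi_i^r+\sum_{D,\eta}\beta(\eta)\,[D_\eta]\,\frac{\psi_\bullet^r+\psi_\star^r}{\psi_\bullet+\psi_\star}.
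\end{equation}
Here $D$ runs over the boundary divisors of $\overline M_{0,n}$, and $D_\eta$ is the part of the pullback of $D$ with profile $\eta$ over the node. The classes $\psi_\bullet,\psi_\star$ belong to the two branches at the node.

\subsection{The Boundary}
Let $H$ be the vector space with basis $e_\mu$. For $n\ge2$ define multilinear brackets with values in $H$:
$$
\langle e_{\mu^1}\psi^{k_1},\dots,e_{\mu^n}\psi^{k_n}\,|\,f\rangle=\sum_\nu\mathfrak z(\nu)\,e_\nu\int_{\Adm(\mu^1,\dots,\mu^n|\nu)}e(\E)\,C\,f(\psi_{n+1})\prod_i\psi_i^{k_i}.
$$
For $n<2$ the brackets are zero. We call the first $n$ markings inputs and the last one the output. The vector $e_{1^d}$ is a unit: inserting it pulls the integrand back under a forgetful map, and $\langle e_{1^d},a\,|\,1\rangle=a$.

\begin{lemma}\label{split}
Inserting $D_\eta$ in a bracket gives a composition of two brackets. The $e_\eta$ component of the bracket of the markings on the far side of the node is used as an input of the bracket containing the output.
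\end{lemma}
\begin{proof}
The cycle $D_\eta$ is $\mathfrak z(\eta)$ times the product of the spaces of covers of the two sides (see \cite{C1}). Suppose that the two covers have $c_1$ and $c_2$ components, the second one lying on the side of the output. The class $e(\E)$ vanishes unless the incidence graph of these components is a forest. In that case the glued cover has $c_1+c_2-\ell(\eta)$ components.

Since $c_1\le\ell(\eta)$ and $c_2\le\ell(\nu)$, this number is $\ell(\nu)$ exactly when both inequalities are equalities. Conversely, if $c_1=\ell(\eta)$ then the graph is a forest, and $e(\E)C$ is the product of the classes on the two sides.
\end{proof}

\section{Recursions}\label{rec}
Let $\mathbf t(z)=\sum t_{\mu,k}e_\mu z^k$. Double brackets denote the sum over all numbers $l$ of additional inputs $\mathbf t(\psi)$, weighted by $1/l!$. An additional input $e_\tau$ raises the dimension by $1$ and the rank of $\E$ by $\frac12$. Hence each coefficient of $\br{\cdots|\,\psi^k}$ in the formal variables is a monomial in $u$.

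Put $f=1/(-z-\psi)$, and define
\begin{gather*}
J=-ze_{1^d}+\mathbf t(z)+\br{|\,f}=\sum_jJ^{(j)}z^j,\\
Y_ka=az^k+\br{a\psi^k\,|\,f},\qquad U_ka=\br{a\psi^k\,|\,1}.
\end{gather*}
Then $Y_ke_\mu=\partial J/\partial t_{\mu,k}$. Write $Y=Y_0$ and $U=U_0$. The entries $Y_{\mu\nu}$ and $U_{\mu\nu}$ vanish unless $\nu\preceq\mu$.

\begin{lemma}\label{recs}
Let $\partial=\partial/\partial t_{\mu,k}$ and $r=2m-1$, and regard $\beta$ as a diagonal matrix. Then
\begin{align}
-z\,\partial Y&=Y\,\partial U,\label{r1}\\
Y_{k+1}&=zY_k+YU_k,\label{r2}\\
J&=z\sum_{j\ge0}Y_jJ^{(j+1)},\label{r3}\\
\partial J/\partial s_m&=z^r\beta J-\sum_{j\ge0}Y_j\,\beta J^{(j-r)}.\label{r4}
\end{align}
\end{lemma}
\begin{proof}
We use Lemma \ref{split} and the identity $\psi f=-1-zf$ throughout. For \eqref{r1}, write $\psi_{n+1}$ as the sum of the divisors separating the output from two given inputs. For \eqref{r2}, write $\psi_1+\psi_{n+1}$ as the sum of the divisors separating the first input from the output. Formula \eqref{r3} is the string equation for $\br{e_{1^d}\,|\,f}$.

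For \eqref{r4}, insert \eqref{grr} in $\br{|\,f}$. The $\psi$ term at the output gives the part of $z^r\beta J$ with negative powers of $z$. The other terms give $-\sum_{j\geq0}\br{\beta J^{(j-r)}\psi^j\,|\,f}$. In this sum the boundary accounts for $j<r$, while the class $\kappa_r$ and the $\psi$ terms at the inputs account for $j\ge r$. Now add and subtract the polynomial part of $z^r\beta J$.
\end{proof}

Let $V$ be the diagonal part of $U$, with entries $v_\mu=U_{\mu\mu}$. We will show that these are the $v_\mu$ of Theorem \ref{two}. By \eqref{r1} and triangularity, $Y_{\mu\mu}=e^{-v_\mu/z}$. Let $R$ be the diagonal matrix with entries $\prod_i\rho(z/\mu_i)$, so that $L=R\bar LR^{-1}$.

\begin{lemma}\label{deform}
We have $Y=R\,\bar Y\mathsf P$ and $J=zY\mathsf p$. Here, as series in the formal variables, the matrix $\mathsf P$ has coefficients in $\mathbb{Q}[u,z^{\pm1}]$ and the vector $\mathsf p$ has coefficients in $\mathbb{Q}[u,z]$.
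\end{lemma}
\begin{proof}
The claim about $J$ follows from \eqref{r2} and \eqref{r3}.

Call a series \emph{good} if its coefficients lie in $\mathbb{Q}[u,z^{\pm1}]$. Since $\partial R/\partial s_m=z^r\beta R$, formulas \eqref{r2} and \eqref{r4} show that $\partial(R^{-1}J)/\partial s_m$ is $R^{-1}Y$ times a good vector. Differentiate in $t_{\mu,0}$ and use \eqref{r1}. We find that $\partial(R^{-1}Y)/\partial s_m$ is $R^{-1}Y$ times a good matrix. By \eqref{r1}, the same holds for derivatives in the $t_{\mu,k}$, and hence for all iterated derivatives. Taylor's formula gives $\mathsf P$.
\end{proof}

\section{Theorem 1}\label{sone}

\subsection{Geometry}
In this section $\mathbf t=ue_\tau$ and $C=c(\E^\vee)$. We first compute $U$.

The entry $U_{\nu\mu}$ is a sum of integrals over $\Adm(\tau^b,\mu\,|\,\nu)$. This space has dimension $b-1$, where $b=2g+\ell(\mu)-\ell(\nu)$ and $g$ is the rank of $\E$. If $\gamma$ components of the cover have positive genus, then $e(\E)C$ vanishes above degree $2g-\gamma$. Therefore $\ell(\mu)-\ell(\nu)+\gamma\le1$, and two cases remain.
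\begin{itemize}
\item $\gamma=0$ and $b=1$. The contribution is $uN_{\nu\mu}$, where $N_{\nu\mu}$ is the number of transpositions that cut a given permutation of type $\nu$ into one of type $\mu$.
\item $\gamma=1$ and $\mu=\nu$. All simple branch points lie on one component, which varies in a space $\mathcal{A}_g$. By the formula for $\mathcal{D}_1$, the contribution is $v_\nu=\sum_jv_{\nu_j}$, where $v_k=k\log([k]/k)$.
\end{itemize}
Thus $U=V+uN$. For $C=1$ only genus one survives in the second case, so
\begin{equation}\label{base}
\bar U=\bar V+uN,\qquad \bar v_\nu=\sum_j\bar v_{\nu_j},\qquad \bar v_k=\frac{(k^3-k)u^2}{24}.
\end{equation}

Define $Za=a+\br{\frac a{z-\psi}\,|\,1}$, so that $Z_{(d)\mu}=d\,\mathcal{D}_\mu$. Expressing the $\psi$ class at the input by boundary divisors gives $z\,\partial_uZ=(\partial_uU)Z$. In particular $Z=Y^{-1}$, and $Z$ converges for small $u$.

A $k$-cycle can be cut into an ordered pair of cycles of given lengths with weight $k/2$. Hence $Z$ sends the vector with coordinates $\prod_iw_{\mu_i}$ to the vector with coordinates $\prod_iw_{\mu_i}(u)$, where
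$$
z\,\partial_uw_k(u)=v_k'\,w_k(u)+\frac k2\sum_{a+a'=k}w_a(u)w_{a'}(u),\qquad w_k(0)=w_k.
$$
Write the solution, with $F$ symmetric, as
\begin{equation}\label{wk}
w_k(u)=e^{v_k/z}\sum_n\frac1{n!}\sum_{\mu_1+\dots+\mu_n=k}F(\mu_1,\dots,\mu_n)\,w_{\mu_1}\cdots w_{\mu_n}.
\end{equation}
Then $F=1$ for $n=1$. For $n\ge2$ and $\sum\mu_i=d$, the function $F$ vanishes at $u=0$ and satisfies
\begin{equation}\label{Frec}
z\,\partial_uF(\mu)=\frac d2\sum_{S}e^{(v_a+v_{a'}-v_d)/z}F(\mu|_S)F(\mu|_{S^c}).
\end{equation}
Here $S$ runs over the proper nonempty subsets of $\{1,\dots,n\}$, $a=\mu_S$ and $a'=d-a$. Finally, $d\,\mathcal{D}_\mu=e^{v_d/z}F(\mu)/|\Aut\mu|$.

\subsection{Combinatorics}
Put $\Omega=\dd y_1\cdots\dd y_{n-1}/(y_1\cdots y_n)$. Theorem \ref{one} is now the statement that
\begin{equation}\label{Fint}
F(\mu)=z^{1-n}\int_{P_\mu(u)}\prod_i\Big(\frac{y_i\,d}{\mu_i}\Big)^{\mu_i/z}\Omega .
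\end{equation}
The right side is $1$ for $n=1$. For $n\geq2$ it tends to $0$ as $u\to0$, because the polytope shrinks to the point $y_i=\mu_i/d$. It remains to check \eqref{Frec}.

The function $S\mapsto(e^{u\mu_S}-1)/(e^{ud}-1)$ is strictly supermodular. So $P_\mu(u)$ is combinatorially a permutohedron. Each $S$ defines a facet, which is the product of the polytopes of the restriction to $S$ and the contraction of $S$.

Explicitly, write $y=(\xi y',(1-\xi)y'')$, where $\xi=\sum_{i\in S}y_i$. The facet is given by $y'\in P_{\mu|_S}(u)$, $y''\in P_{\mu|_{S^c}}(u)$ and
$$
\xi=e^{-a'u/2}\,\frac{[a]}{[d]},\qquad 1-\xi=e^{au/2}\,\frac{[a']}{[d]}.
$$
In these coordinates $\Omega=\dd\log\frac\xi{1-\xi}\;\Omega'\,\Omega''$. On the facet, the integrand is the product of the integrands for $\mu|_S$ and $\mu|_{S^c}$ and the factor
$$
\Big(\frac{\xi\, d}a\Big)^{a/z}\Big(\frac{(1-\xi)\,d}{a'}\Big)^{a'/z}=e^{(v_a+v_{a'}-v_d)/z}.
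$$
As $u$ increases, the facet moves outward with speed
$$
-\partial_u\log\frac{\xi}{1-\xi}=\frac d2-\partial_u\log\frac{[a]}{[a']}.
$$
Now sum over the facets. The second term of the speed cancels between $S$ and $S^c$, and what is left is \eqref{Frec}. This proves Theorem \ref{one}. \qed

\subsection{The Gaussian Limit}
\begin{lemma}\label{gauss}
For $\re z>0$, we have $\lim_{u\to\infty}e^{-\bar V/z}\bar Z=\bar L^{-1}$.
\end{lemma}
\begin{proof}
As $\varepsilon\to0$, we have $\varepsilon^{-2}v_k(\varepsilon u)\to\bar v_k(u)$. By \eqref{Frec}, the functions $\varepsilon^{n-1}F(\mu;\varepsilon u,\varepsilon^2z)$ converge to the functions $\bar F(\mu)$ that describe $\bar Z$. Substituting $y_i=\mu_i(1+\varepsilon x_i)/d$ in \eqref{Fint} gives
$$
\bar F(\mu)=z^{1-n}\int e^{-\sum\mu_ix_i^2/2z}\,\frac d{\mu_n}\,\dd x_1\cdots\dd x_{n-1}.
$$
The domain is defined by $\sum\mu_ix_i=0$ and $\sum_{i\in S}\mu_ix_i\ge-u\mu_S(d-\mu_S)/2$. As $u\to\infty$ it exhausts the hyperplane, and
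$$
\bar F(\mu)\to\Big(\frac{2\pi}z\Big)^{(n-1)/2}\sqrt{\frac d{\prod\mu_i}}=\frac{\bar G_{(d)}}{\bar G_\mu}.
$$
Put $w_j=\bar G_{(j)}\,p_j/j$. By \eqref{wk} and the identity $\sum h_kx^k=\exp\sum p_jx^j/j$, we get $e^{-\bar v_k/z}w_k(u)\to\bar G_{(k)}h_k$. This substitution is the inverse of $\bar L$.
\end{proof}

\section{Theorem 2}\label{stwo}
We retain finitely many formal variables and work modulo a power of the ideal they generate. Put $\theta=1/z$. By \eqref{r1} and \eqref{base},
\begin{equation}\label{Ybar}
\partial_u\bar Y=-\theta\,\bar Y(\bar V'+N).
\end{equation}
So $\bar Y$ is entire in $\theta$, and Lemma \ref{deform} makes $Y$ and $J$ holomorphic for $\theta\ne0$. Observe that $\bar v_\mu-\bar v_\nu$ is a positive multiple of $u^2$ whenever $\nu\prec\mu$.

For a tempered distribution $T$ supported on a right half-line, put $\Lap T=\theta\int e^{-\theta x}T(x)\,\dd x$. Then $\Lap(\chi_0x^k/k!)=z^k$ and $\Lap\,\I^\alpha=z^\alpha\Lap$. We establish a support property and a decay property of $J$, and then show that they force the formulas of Theorem \ref{two}.

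\subsection{Support}
\begin{lemma}\label{support}
$J_\mu=\Lap(\chi_0q_\mu+T_\mu)$, where the distribution $T_\mu$ is supported in $[0,\bar v_\mu]$.
\end{lemma}
\begin{proof}
We have $\bar Y_{\mu\mu}=e^{-\theta\bar v_\mu}$. For $\nu\prec\mu$, equation \eqref{Ybar} gives
$$
\bar Y_{\mu\nu}(u)=-\theta\int_0^ue^{-\theta(\bar v_\nu(u)-\bar v_\nu(y))}\sum_{\eta}\bar Y_{\mu\eta}(y)N_{\eta\nu}\,\dd y.
$$
By descending induction on $\nu$, each $\bar Y_{\mu\nu}$ is a power of $\theta$ times $\Lap$ of a measure on $[0,\bar v_\mu]$. Here we use that $\bar v_\mu-\bar v_\nu$ increases with $u$.

By Lemma \ref{deform}, $J_\mu$ is a combination of the $\bar Y_{\mu\nu}$ whose coefficients are Laurent polynomials in $z$. Thus $J_\mu$ is the transform of a distribution on $[0,\infty)$ that agrees with a polynomial for $x>\bar v_\mu$. The transform of a compactly supported distribution contains only negative powers of $z$. Comparing nonnegative powers identifies the polynomial as $q_\mu$.
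\end{proof}

\subsection{Decay}
Let $\mathcal S^j$ be the space of functions of $u>0$ and $\re\theta\ge1$ all of whose $u$-derivatives, including the zeroth, are $O(|\theta|^j)$ locally uniformly in $u$. Set
$$
W=e^{\theta V}L^{-1}Y.
$$
This matrix is triangular with ones on the diagonal. By \eqref{r1} it satisfies
\begin{equation}\label{Weq}
(v_\mu'-v_\nu')W_{\mu\nu}=z\,\partial_uW_{\mu\nu}+\sum_{\nu\prec\eta\preceq\mu}W_{\mu\eta}\,\partial_uU_{\eta\nu}.
\end{equation}

\begin{lemma}\label{decay}
The entries of $W$ lie in $\mathcal S^0$. For $\nu\preceq\mu$, the entry $\bar W_{\mu\nu}$ has a positive limit as $\theta\to+\infty$.
\end{lemma}
\begin{proof}
We begin with $\bar W$. We construct a triangular solution $X$ of the barred equation \eqref{Weq}, as a function of $y=u^2$. Put $X_{\mu\mu}=1$. For $\nu\prec\mu$, write $\bar v_\mu-\bar v_\nu=\delta y$ and $\varphi(y)=\frac1{2\sqrt y}\sum_\eta X_{\mu\eta}N_{\eta\nu}$. Define, by descending induction on $\nu$,
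$$
X_{\mu\nu}(y)=\theta\int_0^\infty e^{-\theta\delta\xi}\varphi(y+\xi)\,\dd\xi
=\frac1\delta\Big(\varphi(y)+\int_0^\infty e^{-\theta\delta\xi}\varphi'(y+\xi)\,\dd\xi\Big).
$$
The first expression shows that $X$ solves the equation. The second shows inductively that $\partial_y^jX_{\mu\nu}=O(y^{-j-1/2})$ for $\nu\prec\mu$, uniformly for $y\ge y_0>0$ and $\re\theta\ge1$. It also shows inductively that $X_{\mu\nu}$ has a positive limit as $\theta\to+\infty$.

The matrix
$$
e^{-\theta\bar V}X\bar Z=\big(e^{-\theta\bar V}Xe^{\theta\bar V}\big)\big(e^{-\theta\bar V}\bar Z\big)
$$
does not depend on $u$. As $u\to\infty$, the first factor tends to the identity, and the second tends to $\bar L^{-1}$ by Lemma \ref{gauss}. Hence $X=\bar W$.

Now restore the formal variables. Lemma \ref{deform} gives
$$
W=e^{\theta(V-\bar V)}R\,\bar W\mathsf P.
$$
Since $V-\bar V$ is nilpotent, the entries of $W$ lie in $\mathcal S^j$ for some $j$.

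Fix $\nu\prec\mu$, and suppose that $W_{\mu\eta}\in\mathcal S^0$ for all $\eta\succ\nu$. The factor $v_\mu'-v_\nu'$ is invertible for $u>0$. So \eqref{Weq} shows that $W_{\mu\nu}\in\mathcal S^j$ implies $W_{\mu\nu}\in\mathcal S^{j-1}$, as long as $j\ge1$. Descending induction on $j$ and on $\nu$ finishes the proof.
\end{proof}

Since $J=zY\mathsf p$ with $\mathsf p$ polynomial in $z$, we conclude that
\begin{equation}\label{small}
e^{\theta v_\mu}(L^{-1}J)_\mu=O(|z|)\qquad\text{for }\re\theta\ge1.
\end{equation}

\subsection{Inverting the Transform}
\begin{lemma}\label{crit}
Let $v_\mu$ be any unknowns as in \eqref{phi}. Let $J$ be any vector of functions satisfying the conclusion of Lemma \ref{support} and the estimate \eqref{small}. Then
$$
\phi_\mu(v_\mu)=0\qquad\text{and}\qquad(L^{-1}J)_\mu=\Lap(\chi_{v_\mu}\phi_\mu).
$$
\end{lemma}
\begin{proof}
Write $(L^{-1}J)_\mu=\Lap\Phi_\mu$, so that
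\begin{equation}\label{Phi}
\Phi_\mu=\chi_0q_\mu+T_\mu-\sum_{\nu\prec\mu}L_{\mu\nu}(\I)\Phi_\nu.
\end{equation}
By induction we may assume $\Phi_\nu=\chi_{v_\nu}\phi_\nu$ for $\nu\prec\mu$. Then $\Phi_\mu=\phi_\mu$ for $x>\bar v_\mu$.

By \eqref{small}, the ordinary Laplace transform of the translate $\Phi_\mu(x+v_\mu)$ is $O(|\theta|^{-2})$ on a right half-plane. The inversion formula shows that this translate is a continuous function vanishing for $x\le0$.

Translation by the nilpotent part of $v_\mu$ is a differential operator. So the translate equals $\phi_\mu(x+v_\mu)$ for $x>0$. Continuity at $x=0$ gives $\phi_\mu(v_\mu)=0$, and translating back gives $\Phi_\mu=\chi_{v_\mu}\phi_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{crit}, the series $v_\mu=U_{\mu\mu}$ solve the equations. By \eqref{base}, they have the stated values $\bar v_\mu$.

For uniqueness, note that the Jacobian of the system at $\bar v$ is triangular, with diagonal entries $\bar\phi_\mu'(\bar v_\mu)$. By \eqref{r3} we have $\bar J=-z\bar Ye_{1^d}$. So Lemma \ref{crit} gives
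$$
-z\bar W_{\mu,1^d}=e^{\theta\bar v_\mu}\Lap(\chi_{\bar v_\mu}\bar\phi_\mu)=z\,\bar\phi'_\mu(\bar v_\mu)+O(z^2)\qquad(z\to0^+).
$$
By Lemma \ref{decay} the diagonal entries are negative. The formal implicit function theorem now gives uniqueness.

For $\mu=(d)$, equation \eqref{Phi} says that $-T_{(d)}$ is the restriction of $\phi_{(d)}$ to $[0,v_{(d)}]$, in the sense explained after the theorem. On the other hand, the definition of $J$ gives
$$
\Lap T_{(d)}=d\sum_k(-z)^{-k-1}\mathcal{V}_k.
$$
Expanding $e^{-\theta x}$ yields the formula for $\mathcal{V}_k$.

Finally, differentiate in $t_{(d),j}$. The $v_\nu$ and $\phi_\nu$ with $\nu\ne(d)$ do not involve this variable, so the derivative of $\phi_{(d)}$ is $x^j/j!$. The boundary term vanishes because $\phi_{(d)}(v_{(d)})=0$. This gives \eqref{twopoint}.
\end{proof}

\section{The Corollaries}\label{scor}

\subsection{Three-cycles}
Take $C=1$ and $\mathbf t=ue_\tau+we_\sigma$, with $w$ real and small. We construct a vector $J$ to which Lemma \ref{crit} applies.

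Let $Q_k$ be the $(k-1)\times(k-1)$ tridiagonal matrix with $2$ on the diagonal and $-c$ next to it. Let $\mathbf1$ be the vector of ones. For $k\le d$, the matrix $Q_k$ is positive definite and $Q_k^{-1}\mathbf1$ has positive entries, because this is so at $c=1$. Put
$$
v_k=\tfrac12u^2\,\mathbf1^TQ_k^{-1}\mathbf1,\qquad v_1=0,\qquad v_\mu=\sum_iv_{\mu_i}.
$$
At $w=0$ these are the values \eqref{base}. So they increase strictly along $\prec$.

Let $(X_1,\dots,X_{d-1})$ be a centered Gaussian vector with covariance $Q_d$. Specialize the complete symmetric functions to $h_0=h_1=1$ and
$$
h_k(\zeta)=\Pr(X_1>\zeta,\dots,X_{k-1}>\zeta).
$$
These are entire functions of $\zeta$. With $\zeta=u\sqrt\theta$,
$$
h_k=\mathrm{const}\cdot e^{-\theta v_k}\int_{\mathbb{R}_+^{k-1}}e^{-\zeta\,y^TQ_k^{-1}\mathbf1-y^TQ_k^{-1}y/2}\,\dd y.
$$
The last integral is bounded for $\re\zeta\ge0$, and it is $O(|\zeta|^{1-k})$ for $\re\theta\ge1$. Define
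$$
J_k=\sqrt k\,(2\pi\theta)^{(k-1)/2}\,p_k/k,\qquad J_\mu=-z\prod_iJ_{\mu_i}.
$$
Then $(L^{-1}J)_\mu=-z\prod_i\sqrt{\mu_i}\,(2\pi\theta)^{(\mu_i-1)/2}h_{\mu_i}$, which satisfies \eqref{small}.

To check the support condition, we use a standard property of one-dependent sequences (compare \cite{BDF}). For $0\le j<k$ and real $\zeta$, let $\pi_j$ be the probability that $X_i>\zeta$ for $i\le j$ and $X_i<\zeta$ for $j<i<k$. Put $\pi_{-1}=\pi_k=0$. The variables on the two sides of $X_j$ are independent, so
$$
h_j(\zeta)h_{k-j}(-\zeta)=\pi_{j-1}+\pi_j.
$$
Hence $\sum_j(-1)^jh_j(\zeta)h_{k-j}(-\zeta)=0$ for $k\geq1$. Equivalently, $p_k(-\zeta)=(-1)^{k-1}p_k(\zeta)$.

It follows that $J_k$ is entire in $\theta$, and that $J_k=O(\theta^2)$ at $\theta=0$ for $k\ge4$. For smaller $k$ we use
\begin{gather*}
p_2/2=h_2-\tfrac12=-\frac{\zeta}{\sqrt{4\pi}}+O(\zeta^3),\\
p_3/3=h_3-h_2+\tfrac13=\frac{\arccos(c/2)}{2\pi}-\frac16+O(\zeta^2).
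\end{gather*}
These give $J_1=1$, $J_2=-u\theta+O(\theta^2)$ and $J_3=-w\theta+O(\theta^2)$. So the polynomial part of $J$ is $-ze_{1^d}+ue_\tau+we_\sigma$, as required.

For $|\theta|\ge1$, the bound on the $h_k$ shows that $|J_\mu|$ is at most a polynomial in $|\theta|$ times $\max(1,e^{-v_\mu\re\theta})$. The Paley-Wiener-Schwartz theorem now gives the conclusion of Lemma \ref{support}.

By Lemma \ref{crit}, the $v_\mu$ solve the equations of Theorem \ref{two}. By uniqueness, their Taylor series in $w$ are the solution described there. The vector $Q_d^{-1}\mathbf1$ has entries
$$
\frac1{2-2c}\Big(1-\frac{\cos((2i-d)\omega)}{\cos (d\,\omega)}\Big),\qquad 0<i<d.
$$
Summing them shows that $v_{(d)}$ is the exponent in Corollary \ref{cyc}. Now sum \eqref{twopoint} over $k$, with $j=0$. \qed

\subsection{Degree Three}
Take $\mathbf t=e_\tau$ and $r=g-1$, and work to first order in $\epsilon=s_{g/2}B_g/g!$. Then
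\begin{gather*}
L_{21,111}=-\sqrt{\pi/z}\,(1+\epsilon A_1z^r),\qquad L_{3,21}=-\sqrt{3\pi/z}\,(1+\epsilon A_2z^r),\\
L_{3,111}=\frac{2\pi}{\sqrt3\,z}\big(1+\epsilon(A_1+A_2)z^r\big).
\end{gather*}
We have $\phi_{111}=-x$ and $v_{111}=0$. Therefore
$$
\phi_{21}=1-2\sqrt x-\epsilon A_1\frac{\sqrt\pi\,x^{r+1/2}}{\Gamma(r+3/2)},\qquad
v_{21}=\frac14\Big(1-\frac{2\epsilon A_1\,r!}{(2r+1)!}\Big).
$$
Since $\phi_{21}(v_{21})=0$, we have $\I^{-1}(\chi_{v_{21}}\phi_{21})=\chi_{v_{21}}\phi_{21}'$. Put $\cos^2\alpha=v_{21}/x$, and use $x\cos^2\vartheta$ as the variable in the Abel integrals. This gives
$$
\frac{\phi_3(x)}{2\sqrt3}=\frac\pi3-\alpha+\epsilon\frac{x^r}{r!}\Big[\frac\pi3(A_1+A_2)-\frac{4^r}{\binom{2r}r}\int_0^\alpha(A_1\cos^{2r}\vartheta+A_2\sin^{2r}\vartheta)\,\dd\vartheta\Big].
$$
Expand $\cos^{2r}\vartheta$ and $\sin^{2r}\vartheta$ in Fourier series. The zero of $\phi_3$ is then at
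$$
\alpha=\frac\pi3-\epsilon\frac{r!}{(2r)!}\sum_{j=1}^r\binom{2r}{r+j}\frac{\sin(2\pi j/3)}j\big(A_1+(-1)^jA_2\big).
$$
By \eqref{twopoint}, the desired integral is $(2g)!/3$ times the coefficient of $s_{g/2}$ in $v_{(3)}=v_{21}/\cos^2\alpha$. This is Corollary \ref{trig}. \qed

\medskip\noindent\textbf{Remark:} For $g=2$ the corollary gives $2/3$, in agreement with \eqref{cav}. For $g=4$ it gives $-13/9$. Solving the same equations to third order in $s_1$ gives $\int\lambda_4\lambda_1^3=544/3$. Since $\lambda_3=2\ch_3+\lambda_1^3/6$, these two numbers yield $\int\lambda_4\lambda_3=82/3$, which again agrees with \eqref{cav}.

\begin{thebibliography}{CMOP}
\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli. Twisted bundles and admissible covers. \emph{Comm. Algebra} 31 (2003).
\bibitem[Af]{Af} A. Afandi. Linear hyperelliptic Hodge integrals. arXiv:1910.07330.
\bibitem[ABLR]{ABLR} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi. Semisimple flat F-manifolds in higher genus. arXiv:2001.05599.
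\bibitem[BCT]{BCT} A. Bertram, R. Cavalieri, G. Todorov. Evaluating tautological classes using only Hurwitz numbers. arXiv:math/0608656.
\bibitem[BDF]{BDF} A. Borodin, P. Diaconis, J. Fulman. On adding a list of numbers (and other one-dependent determinantal processes). \emph{Bull. Amer. Math. Soc.} 47 (2010).
\bibitem[BG]{BG} J. Bryan, T. Graber. The crepant resolution conjecture. \emph{Proc. Sympos. Pure Math.} 80 (2009).
\bibitem[BP]{BP} J. Bryan, R. Pandharipande. The local Gromov-Witten theory of curves. \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem[CMOP]{CMOP} S. Canning, S. Molcho, D. Oprea, R. Pandharipande. Tautological projection for cycles on the moduli space of abelian varieties. arXiv:2401.15768.
\bibitem[C1]{C1} R. Cavalieri. Generating functions for Hurwitz-Hodge integrals. arXiv:math/0608590.
\bibitem[C2]{C2} R. Cavalieri. A TQFT for intersection numbers on moduli spaces of admissible covers. arXiv:math/0512225.
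\bibitem[Co]{Co} G. Cotti. Riemann-Hilbert-Birkhoff inverse problem for semisimple flat F-manifolds, and convergence of oriented associativity potentials. arXiv:2105.06329.
\bibitem[Du]{Du} B. Dubrovin. Geometry of 2D topological field theories. \emph{Lecture Notes in Math.} 1620 (1996).
\bibitem[Gi]{Gi} A. Givental. Symplectic geometry of Frobenius structures. In \emph{Frobenius Manifolds}, Vieweg (2004).
\bibitem[JPT]{JPT} P. Johnson, R. Pandharipande, H.-H. Tseng. Abelian Hurwitz-Hodge integrals. \emph{Michigan Math. J.} 60 (2011).
\bibitem[LMN]{LMN} Y. Len, S. Molcho, N. Nabijou. Hodge integrals on admissible covers and tautological projections of Prym classes. arXiv:2609.17703.
\bibitem[Mu]{Mu} D. Mumford. Towards an enumerative geometry of the moduli space of curves. In \emph{Arithmetic and Geometry II} (1983).
\bibitem[OP1]{OP1} A. Okounkov, R. Pandharipande. Quantum cohomology of the Hilbert scheme of points in the plane. arXiv:math/0411210.
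\bibitem[OP2]{OP2} A. Okounkov, R. Pandharipande. The quantum differential equation of the Hilbert scheme of points in the plane. arXiv:0906.3587.
\bibitem[PT]{PT} R. Pandharipande, H.-H. Tseng. Higher genus Gromov-Witten theory of $\mathrm{Hilb}^n(\mathbb{C}^2)$ and CohFTs associated to local curves. arXiv:1707.01406.
\bibitem[Ts]{Ts} H.-H. Tseng. Orbifold quantum Riemann-Roch, Lefschetz and Serre. arXiv:math/0506111.
\bibitem[Zh]{Zh} J. Zhou. On computations of Hurwitz-Hodge integrals. Preprint, 2007.
\end{thebibliography}

\end{document}
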